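\documentclass[12pt]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\va}{\mathbf a}
\newcommand{\vf}{\mathbf f}
\newcommand{\vt}{\mathbf t}
\newcommand{\vv}{\mathbf v}
\newcommand{\vy}{\mathbf y}
\newcommand{\ve}{\varepsilon}
\newcommand{\nz}{\setminus\{0\}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corl}{Corollary}
\newtheorem*{bkm}{Theorem BKM}
\newtheorem*{km}{Theorem KM}
\begin{document}

\title{The critical smoothness of the inhomogeneous term\\ in dual Diophantine approximation on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

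\begin{abstract}
Badziahin, Beresnevich and Velani proved a Groshev type theorem on $l$-non-degenerate manifolds in $\R^n$ in which the inhomogeneous term $\theta$ is a function of the point. They take $\theta\in C^l$ for convergence and $\theta\in C^2$ for divergence. We find the critical smoothness for both parts on every non-degenerate manifold $\cM$. The convergence part holds for $\theta\in C^\alpha$ when $\alpha$ exceeds an exponent $\kappa(\cM)<l$, and it fails when $\alpha<\kappa(\cM)$. In particular, it holds on curves if and only if $\alpha>n/2$, and on hypersurfaces if and only if $\alpha>1$. The Lebesgue divergence part holds if and only if $\alpha>n/(n+1)$, whatever the manifold. The divergence threshold is also found for every $s$-dimensional Hausdorff measure and every choice of weights.
\end{abstract}

{\small\noindent\emph{Key words and phrases}: Groshev type theorem, non-degenerate manifolds, H\"older functions, non-divergence

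\noindent\emph{AMS Subject classification}: 11J83, 11J20, 11K60}

\section{Introduction}

\subsection{Motivation and main results}

Let $n\ge2$. We write $|\cdot|$ for the supremum norm, $\|\cdot\|$ for the distance to $\Z$ and $|\cdot|_m$ for Lebesgue measure in $\R^m$. A \emph{multivariable approximating function} is a positive function $\Psi(\va)$ of $\va\in\Z^n$ that is non-increasing in each $|a_i|$. For $\theta:\R^n\to\R$ put
$$
\cW_n^\theta(\Psi):=\big\{\vy\in\R^n:\ \|\va\cdot\vy+\theta(\vy)\|<\Psi(\va)\text{ for infinitely many }\va\in\Z^n\nz\big\}.
$$
Given positive weights $\vv=(v_1,\dots,v_n)$ with sum $n$, let $|\va|_\vv:=\max_i|a_i|^{1/v_i}$ and $v_*:=\max_iv_i\ge1$. As in \cite{BBV}, $\Psi$ has \emph{property} {\bf P} if $\Psi(\va)=\psi(|\va|_\vv)$ for some $\vv$ and some non-increasing $\psi$.

We study the intersection of $\cW_n^\theta(\Psi)$ with an $m$-dimensional manifold $\cM$. The problem is local, so we take $\cM=\vf(U)$, where $U\subset\R^m$ is an open ball and
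$$
\vf(x)=(x_1,\dots,x_m,f_{m+1}(x),\dots,f_n(x))
$$
has bounded continuous derivatives up to order $l$. A point $x$ is \emph{non-degenerate} if the partial derivatives of $\vf$ at $x$ of orders $1,\dots,l$ span $\R^n$. We always assume that almost every $x$ is non-degenerate; that is, $\cM$ is \emph{$l$-non-degenerate}. The induced measure on $\cM$ is denoted by $|\cdot|_\cM$.

For $\theta\equiv0$, the work of Kleinbock and Margulis \cite{KM} led to a Groshev type theorem on $\cM$. The convergence part is in \cite{Ber,BKM} and the divergence part is in \cite{BBKM}; see \cite{BK} for a survey. Badziahin, Beresnevich and Velani \cite[Theorems 1 and 2]{BBV} extended both parts to variable $\theta$. For $\theta|_\cM\in C^l$ they proved that
\begin{equation}\label{conv}
\sum_{\va\ne0}\Psi(\va)<\infty\quad\Longrightarrow\quad|\cW_n^\theta(\Psi)\cap\cM|_\cM=0 .
\end{equation}
For $\theta|_\cM\in C^2$, $s>m-1$ and $\Psi$ with property {\bf P} they proved that
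\begin{equation}\label{div}
\sum_{\va\ne0}|\va|\Big(\frac{\Psi(\va)}{|\va|}\Big)^{s+1-m}=\infty\quad\Longrightarrow\quad\cH^s(\cW_n^\theta(\Psi)\cap\cM)=\cH^s(\cM).
\end{equation}
Later work has carried this theory to Hausdorff convergence on planar curves \cite{BHH}, to affine subspaces \cite{BGGV} and to function fields \cite{DG}. As far as we know, these results all ask for at least two derivatives of $\theta$, and it has not been determined how much smoothness is really needed. We answer that question here.

Let $\alpha>0$. We say that $\theta|_\cM\in C^\alpha$ if $\theta\circ\vf$ is $\lfloor\alpha\rfloor$ times continuously differentiable and, for non-integer $\alpha$, its derivatives of order $\lfloor\alpha\rfloor$ are locally H\"older with exponent $\alpha-\lfloor\alpha\rfloor$.

The threshold for \eqref{conv} depends on $\cM$. Let $\cL$ be the space of \emph{forms} $F=a_0+\va\cdot\vf$ with real coefficients, and let $\Lambda\subset\cL$ be the lattice of forms with integer coefficients. Write $\|g\|_B:=\sup_B|g|$ and define
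$$
\kappa(x):=\sup\big\{\gamma:\ \text{for arbitrarily small $r$ some $F\in\Lambda\nz$ has }\|F\|_{B(x,r)}\le r^\gamma\big\}.
$$
The \emph{critical exponent} $\kappa(\cM)$ is the essential supremum of $\kappa(x)$ on $U$. It involves neither $\theta$ nor $\Psi$, and it is evaluated in Theorem~\ref{T3} below.

\begin{theorem}\label{T1}
If $\theta|_\cM\in C^\alpha$ with $\alpha>\kappa(\cM)$, then \eqref{conv} holds for every multivariable approximating function $\Psi$.
\end{theorem}

To treat the endpoint we need one more notion. Let $x$ be non-degenerate and let $W\ne\{0\}$ be a subspace of $\cL$. Let $W_j(x)$ consist of the $F\in W$ whose derivatives of all orders less than $j$ vanish at $x$. Thus $W_0(x)=W$ and $W_{l+1}(x)=\{0\}$. The \emph{orders} of $W$ at $x$ are the numbers $j=0,\dots,l$, with $j$ repeated $\dim W_j(x)/W_{j+1}(x)$ times. Let $\mu(W,x)$ be their mean. Let $\mu(x)$ be the maximum of $\mu(W,x)$ over the \emph{rational} subspaces $W$, meaning those spanned by elements of $\Lambda$. Minkowski's theorem gives $\mu(x)\le\kappa(x)$; see \S\ref{conventions}. We say that $\kappa(\cM)$ is \emph{attained} if $\mu(x)=\kappa(\cM)$ on a set of positive measure.

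\begin{theorem}\label{T2}
Let $\alpha>0$ and let $E_\alpha$ be the set of non-degenerate $x$ with $\kappa(x)>\alpha$ or $\mu(x)\ge\alpha$. For every positive function $\Psi$ and every $\ve>0$ there is $\theta\in C^\alpha(\R^n)$, with $\theta|_\cM\in C^\alpha$, such that $\vf(x)\in\cW_n^\theta(\Psi)$ for all $x\in E_\alpha$ outside a set of measure at most $\ve$.

In particular, Theorem~\ref{T1} is false for every $\alpha<\kappa(\cM)$. It is also false for $\alpha=\kappa(\cM)$ if $\kappa(\cM)$ is attained.
\end{theorem}

The degree of a multiindex $\beta\in\Z_{\ge0}^m$ is $|\beta|_*:=\beta_1+\dots+\beta_m$. Call a non-empty set $S$ of multiindices \emph{admissible} if it is closed under decreasing coordinates, all its elements have degree at most $l$, and at most $n-m$ of them have degree at least $2$. Let $\kappa(m,n,l)$ be the largest mean degree of an admissible set.

\begin{theorem}\label{T3}
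{\rm(a)} We have
$$
\frac n{n+1}\le\kappa(\cM)\le\kappa(m,n,l)\le\frac{lm}{m+1},\qquad\text{and}\qquad \kappa(m,n,l)\le\frac{n-m+1}2\ \text{ if }m<n .
$$
{\rm(b)} We have $\kappa(\cM)=n/2$ if $m=1$, $\kappa(\cM)=1$ if $m=n-1$, and $\kappa(\cM)=n/(n+1)$ if $m=n$. In each case $\kappa(\cM)$ is attained.

\noindent{\rm(c)} If $\vf$ is a polynomial map with rational coefficients, then $\kappa(\cM)=\mu(x)$ for almost every $x$. Whenever $l$-non-degenerate manifolds of dimension $m$ exist in $\R^n$, one of this polynomial kind has $\kappa(\cM)=\kappa(m,n,l)$.
\end{theorem}

The threshold for \eqref{div} does not depend on the shape of $\cM$.

\begin{theorem}\label{T4}
Let $m-1<s\le m$, fix the weights $\vv$, and put
$$
\alpha_*:=1-\frac{(s+1-m)\,v_*}{n+v_*}.
$$
{\rm(a)} If $\theta|_\cM\in C^\alpha$ with $\alpha>\alpha_*$, then \eqref{div} holds for $\Psi(\va)=\psi(|\va|_\vv)$ and every non-increasing $\psi$.

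\noindent{\rm(b)} There are a non-increasing $\psi$ and a $\theta$ with $\theta|_\cM\in C^{\alpha_*}$ for which the sum in \eqref{div} diverges but $\cH^s(\cW_n^\theta(\Psi)\cap\cM)=0$.
\end{theorem}

\subsection{Remarks and corollaries}

For $s=m$ we have $\alpha_*=n/(n+v_*)\le n/(n+1)\le\kappa(\cM)$. The four theorems therefore give the following two statements.

\begin{corl}
If $\theta|_\cM\in C^\alpha$ with $\alpha>\kappa(\cM)$ and $\Psi$ has property {\bf P}, then
$$
|\cW_n^\theta(\Psi)\cap\cM|_\cM=\begin{cases}0&\text{if }\ \sum\Psi(\va)<\infty,\\ |\cM|_\cM&\text{if }\ \sum\Psi(\va)=\infty.\end{cases}
$$
On any non-degenerate curve this law holds for all $\theta$ of class $C^\alpha$ if and only if $\alpha>n/2$. The corresponding condition is $\alpha>1$ on any non-degenerate hypersurface, and $\alpha>n/(n+1)$ on open subsets of $\R^n$.
\end{corl}

\begin{corl}
Fix $m,n,l$ for which $l$-non-degenerate manifolds exist. The class $C^l$ in \cite[Theorem 1]{BBV} can be replaced by $C^\alpha$ if and only if $\alpha>\kappa(m,n,l)$.
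\end{corl}

\noindent\emph{Remark 1.} A curve in $\R^n$ can be $l$-non-degenerate only if $l\ge n$. So on curves Theorem~\ref{T1} needs about half of the derivatives required in \cite{BBV}, or fewer if $l>n$. Since $\alpha_*<1$, a Lipschitz $\theta$ suffices in \eqref{div} for all $s$ and $\vv$.

\medskip
\noindent\emph{Remark 2.} Let $\Psi(\va)=|\va|^{-\tau}$ with $\tau>n$, and let $\theta|_\cM\in C^2$. By \cite[Corollary 2]{BBV}, the set $\cW_n^\theta(\Psi)\cap\cM$ has dimension at least $m-1+(n+1)/(\tau+1)$, and it is suggested there that this bound is sharp. In that generality it is not. On every non-degenerate curve with $n\ge4$, Theorem~\ref{T2} gives a $\theta\in C^2$ for which the set has positive length.

\medskip
\noindent\emph{Remark 3.} The convergence proof in \cite{BBV} rests on $F+\theta$ and its gradient being good functions in the sense of \cite{KM}. For rough $\theta$ this is false, since $F+\theta$ may vanish on a whole ball. Our substitute is Proposition~\ref{P1}. It shows that, around almost every point, $F+\theta$ is at all small scales much larger than the error in Taylor's formula for $\theta$.

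Several ideas are borrowed. The division by the size of the gradient goes back to Bernik and is used in \cite{BKM,BBV}. Subtracting two inhomogeneous solutions and then shrinking disjoint balls is the mechanism of the transference principle of Beresnevich and Velani \cite{BVt}. The proof of Theorem~\ref{T3}(a) uses a height function of the kind introduced by Eskin, Margulis and Mozes \cite{EMM}. The rationality argument for Theorem~\ref{T3}(c) follows Aka, Breuillard, Rosenzweig and de Saxc\'e \cite{ABRS}. Theorem~\ref{T4}(a) combines the construction of zeros in \cite{BBKM,BBV} with mass transference and slicing \cite{BVm,BVs}.

\subsection{Possible developments}

The one case that we leave undecided for \eqref{conv} is $\alpha=\kappa(\cM)$ on a manifold whose critical exponent is not attained. We have kept property {\bf P} in Theorem~\ref{T4}. We also prove no convergence statement for $\cH^s$ with $s<m$, and it would be interesting to find the critical smoothness there.

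\subsection{Conventions and two basic estimates}\label{conventions}

Balls are taken in the supremum norm, so they are cubes, and $\lambda B$ is the ball $B$ dilated by $\lambda$ about its centre. We write $\theta$ for $\theta\circ\vf$. Conversely, a function on $\R^m$ is regarded as a function on $\R^n$ through the first $m$ coordinates. For $F=a_0+\va\cdot\vf$ let $H(F):=|\va|$ and $|F|:=\max(|a_0|,|\va|)$. The symbols $\ll$, $\gg$, $\asymp$ have their usual meaning. A \emph{dyadic} number is an integer power of $2$. Upper bounds for measures refer to outer measure.

The non-degenerate points form an open set of full measure. Let $V$ be a small ball around one of them. Then $\max_{|\beta|_*\le l}|\partial_\beta F(x)|\gg|F|$ for $x\in V$ and $F\in\cL$. Let $B\subset V$ be a ball of radius $r$, and let $T_BF$ be the Taylor polynomial of $F$ of degree $l$ at its centre. Then
\begin{equation}\label{taylor}
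\|T_BF\|_B\gg|F|r^l,\qquad\|\partial_\beta(F-T_BF)\|_B\le o(1)\,|F|r^{l-|\beta|_*}\quad(|\beta|_*\le l),
\end{equation}
where $o(1)\to0$ uniformly as $V$ shrinks. So, for $V$ small enough,
\begin{equation}\label{basic}
\|F\|_B\gg|F|r^l,\qquad\|\partial_\beta F\|_B\ll r^{-|\beta|_*}\|F\|_B\quad(|\beta|_*\le l).
\end{equation}

Now fix a non-degenerate $x$ and a subspace $W$ of dimension $k$, with orders $j_1,\dots,j_k$ at $x$. It has a basis with $\|F_i\|_{B(x,r)}\ll r^{j_i}$. Hence, uniformly in $t>0$ and small $r$,
\begin{equation}\label{vol}
\operatorname{vol}_W\big\{F\in W:\ \|F\|_{B(x,r)}\le t\,r^{\mu(W,x)}\big\}\gg t^k .
\end{equation}
For rational $W$ and a large constant $t$, this body contains a non-zero integer form by Minkowski's theorem. Also, exactly one order of $\cL$ is zero. Therefore
\begin{equation}\label{lower}
\kappa(x)\ge\mu(x)\ge\mu(\cL,x)\ge n/(n+1).
\end{equation}

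\section{The convergence theory}

In this section we prove Theorem~\ref{T1}. If $l=1$ then $\vf$ is the identity, which is also $2$-non-degenerate, so we may assume $l\ge2$. It suffices to work in $V_0:=\frac12V$, where $V$ is a sufficiently small ball around a non-degenerate point.

By \eqref{lower} we can fix $\alpha_0$ with $n/(n+1)<\alpha_0<\min(\alpha,1)$. Then $\theta$ is $\alpha_0$-H\"older on $V$. Fix $\ve>0$ such that
\begin{equation}\label{eps}
l\ve<\tfrac12\qquad\text{and}\qquad(1-\ve)\frac{\alpha_0}{1-\alpha_0}>n .
\end{equation}
Assume that $\sum\Psi(\va)<\infty$. We divide the solutions of $\|\va\cdot\vf(x)+\theta(x)\|<\Psi(\va)$ into two classes:
$$
\textbf{Case A: }\ |\nabla(\va\cdot\vf)(x)|\ge|\va|^{1-\ve},\qquad\qquad\textbf{Case B: }\ |\nabla(\va\cdot\vf)(x)|<|\va|^{1-\ve}.
$$
We show that almost every $x\in V_0$ has only finitely many solutions in each class.

\subsection{Establishing Case A}\label{caseA}

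Fix $\va$ with $Q:=|\va|$ large. Divide $V_0$ into cubes of side comparable to $cQ^{-\ve}$, where $c$ is a small constant. The second derivatives of $\va\cdot\vf$ are $O(Q)$. So if a cube $I$ contains a point of Case A, there are $i$ and $g\ge Q^{1-\ve}$ such that $g/2\le|\partial_i(\va\cdot\vf)|\le2g$ throughout $I$.

Let $J$ be a segment crossing $I$ in the $i$th direction. On $J$ the function $\va\cdot\vf+\theta$ varies by $O(g|J|_1+1)$, and $g|J|_1\gg1$. Hence there are $O(g|J|_1)$ integers $a_0$ for which $|a_0+\va\cdot\vf+\theta|<\Psi(\va)$ somewhere on $J$. If two points of $J$ at distance $d$ satisfy this inequality with the same $a_0$, then $gd\ll\Psi(\va)+d^{\alpha_0}$. It follows that
$$
d\ll\Psi(\va)/g+g^{-1/(1-\alpha_0)}.
$$
By Fubini's theorem, the proportion of $V_0$ on which $\va$ is a solution in Case A is
$$
\ll\Psi(\va)+|\va|^{-(1-\ve)\alpha_0/(1-\alpha_0)}.
$$
This is summable over $\va$ by \eqref{eps}, and the Borel--Cantelli lemma settles Case A.

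\subsection{Preliminaries for establishing Case B}

\subsubsection{Good functions and the homogeneous estimate}

A function $g$ is \emph{$(C,\nu)$-good} on $V$ if, for all balls $B\subset V$ and all $u>0$,
\begin{equation}\label{good}
|\{x\in B:|g(x)|<u\}|_m\le C\,(u/\|g\|_B)^\nu\,|B|_m .
\end{equation}
Let $B\subset B'\subset V$ be balls of radii $r$ and $r'$. Applying \eqref{good} to $B'$ with $u\downarrow\|g\|_B$ gives
\begin{equation}\label{doubling}
\|g\|_{B'}\ll(r'/r)^D\|g\|_B,\qquad D:=m/\nu .
\end{equation}

We use two known results. The first is \cite[Corollary 3(a)]{BBV}, in whose proof the added function enters only through a bound on its $C^l$ norm.

\begin{lemma}\label{Lgood}
Let $x_0$ be non-degenerate and $K>0$. There are a ball $V$ around $x_0$ and positive constants $C,\nu,H_0$ such that $F+P$ is $(C,\nu)$-good on $V$ whenever $F\in\cL$, $H(F)\ge H_0$ and $P$ has $C^l$ norm at most $K$.
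\end{lemma}

Taking $P=0$ and rescaling $F$, we see from \eqref{basic} that a non-zero form vanishes only on a null set. The second result is \cite[Theorem 1.4]{BKM}.

\begin{bkm}
Let $V$ be a sufficiently small ball around a non-degenerate point. Let $0<\omega\le1$, $K>0$ and $T_1,\dots,T_n\ge1$ satisfy $\Delta:=\omega KT_1\cdots T_n/\max_iT_i\le1$. Then the set of $x\in V$ for which some $\va\in\Z^n\nz$ satisfies
$$
\|\va\cdot\vf(x)\|<\omega,\qquad|\nabla(\va\cdot\vf)(x)|<K,\qquad|a_i|<T_i\quad(1\le i\le n)
$$
has measure $\ll\max(\omega,\Delta^{1/(n+1)})^{1/(m(2l-1))}$.
\end{bkm}

Let $P_x$ be the Taylor polynomial of $\theta$ of degree $\lfloor\alpha\rfloor$ at $x$. Then
\begin{equation}\label{Px}
|\theta(y)-P_x(y)|\ll|y-x|^\alpha\qquad(x,y\in V).
\end{equation}
These polynomials have locally bounded coefficients. So we may take $V$ such that Lemma~\ref{Lgood} applies to every $P_x$ with $x\in V$, with the same constants.

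\subsubsection{Integer forms rarely follow $-\theta$}

\begin{prop}\label{P1}
Let $\kappa(\cM)<\gamma<\alpha$. For almost every $x\in V_0$ there are $r_0,H_1>0$ such that
\begin{equation}\label{nonflat}
\|F+\theta\|_{B(x,r)}>r^\gamma\quad\text{for all dyadic $r\le r_0$ and all $F\in\Lambda$ with }H(F)\ge H_1 .
\end{equation}
\end{prop}

\begin{proof}
Fix $\gamma_0\in(\kappa(\cM),\gamma)$ and $\eta>0$ with
$$
(1-\eta)\alpha>\gamma,\qquad\gamma-\eta D>\gamma_0 .
$$
For small $r_0$ let $E$ be the set of $x\in V_0$ such that $\|F\|_{B(x,r)}\ge r^{\gamma_0}$ for all $r\le r_0$ and all $F\in\Lambda\nz$. As $r_0\to0$ these sets exhaust almost all of $V_0$. So it suffices to treat almost every $x\in E$.

For small dyadic $r$, let $R$ be the dyadic number with $r^{1-\eta}\le R<2r^{1-\eta}$. Let $X_r$ be the set of $x\in E$ for which some $F_x\in\Lambda$ with $H(F_x)\ge H_0$ satisfies
$$
\|F_x+\theta\|_{B(x,r)}\le r^\gamma\qquad\text{and}\qquad\|F_x+\theta\|_{B(x,R)}>R^\gamma .
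$$
Fix $x\in X_r$ and put $B:=B(x,R)$. Since $R^\alpha=o(r^\gamma)$, \eqref{Px} gives $|\theta-P_x|\le r^\gamma$ on $2B$. For any $y\in X_r\cap B$ we thus have $\|F_y+P_x\|_{B(y,r)}\le2r^\gamma$, and then \eqref{doubling} gives
$$
\|F_y+P_x\|_{2B}\ll r^{\gamma-\eta D}.
$$
This applies also to $y=x$. On subtracting we get $\|F_y-F_x\|_{B(x,r)}<r^{\gamma_0}$ for small $r$. As $x\in E$, it follows that $F_y=F_x$.

Consequently $|F_x+P_x|\le2r^\gamma$ on $X_r\cap B$, whereas $\|F_x+P_x\|_B\ge R^\gamma/2$. By \eqref{good},
$$
|X_r\cap B|_m\ll r^{\eta\gamma\nu}R^m .
$$
The set $X_r$ is covered by $O(R^{-m})$ such balls $B$, so $|X_r|_m\ll r^{\eta\gamma\nu}$. Hence almost every $x\in E$ lies in only finitely many $X_r$.

Take such an $x$. Suppose that there are $F\in\Lambda$ of arbitrarily large height with $\|F+\theta\|_{B(x,r)}\le r^\gamma$ for some dyadic $r\le r_0$. For each of them choose the largest such $r$. By \eqref{basic} we have $H(F)r^l\ll1$, so $r\to0$ as $H(F)\to\infty$. Eventually $r<R\le r_0$, and the maximality of $r$ gives $x\in X_r$. This happens for infinitely many $r$, a contradiction.
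\end{proof}

\subsection{Establishing Case B}

For $\vt\in\Z_{\ge0}^n$ put $Q:=2^{|\vt|}$ and $\delta:=2^{-(t_1+\dots+t_n)}\le Q^{-1}$. Let $\Lambda_\vt$ be the set of integer forms with $2^{t_i}\le\max(1,|a_i|)<2^{t_i+1}$ for $1\le i\le n$. The monotonicity and summability of $\Psi$ imply that $\Psi(\va)\prod_i\max(1,|a_i|)\to0$. So a point with infinitely many solutions in Case B lies in infinitely many of the sets
$$
A_\vt:=\big\{x\in V_0:\ |(F_x+\theta)(x)|<\delta\text{ and }|\nabla F_x(x)|<2Q^{1-\ve}\text{ for some }F_x\in\Lambda_\vt\big\}.
$$
Fix $\gamma\in(\kappa(\cM),\alpha)$ and $\eta\in(0,\ve/4)$ with $(1-\eta)\alpha>\gamma$. Let $N_\vt$ be the set of $y\in V_0$ for which some $F\in\Lambda\nz$ satisfies
\begin{equation}\label{Nt}
|F(y)|<Q^{2\eta}\delta,\qquad|\nabla F(y)|<Q^{1-\ve+\eta},\qquad|a_i|<2^{t_i+2}\quad(1\le i\le n).
\end{equation}
Such an $F$ has $\va\ne0$. For large $Q$, Theorem BKM applies with $\omega\le Q^{2\eta-1}$ and $\Delta\ll Q^{3\eta-\ve}$. Hence $\sum_\vt|N_\vt|_m<\infty$.

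Fix $r_0$ and $H_1$, and let $Y_\vt$ be the set of $x\in A_\vt\setminus N_\vt$ that satisfy \eqref{nonflat}. By Proposition~\ref{P1} and the Borel--Cantelli lemma, it is enough to prove that
\begin{equation}\label{Yt}
|Y_\vt|_m\ll Q^{-\eta\nu}\qquad\text{for large }Q .
\end{equation}

Let $x\in Y_\vt$. By \eqref{basic} and \eqref{eps} we have $\|F_x+\theta\|_{B(x,Q^{-\ve})}>1$, while $|(F_x+\theta)(x)|<\delta$. By continuity there is a ball $B_x=B(x,r)$ with $r<Q^{-\ve}$ and
$$
\|F_x+\theta\|_{B_x}=Q^\eta\delta .
$$
Now \eqref{nonflat} gives $(r/2)^\gamma\le Q^\eta\delta\le\delta^{1-\eta}$, so that $r^\alpha=o(\delta)$. By \eqref{Px}, $|\theta-P_x|\le\delta$ on $5B_x$. Applying \eqref{doubling} to $F_x+P_x$, we find that
$$
\|F_x+P_x\|_{5B_x}\asymp Q^\eta\delta\qquad\text{and}\qquad\|F_x+\theta\|_{5B_x}\ll Q^\eta\delta .
$$
Moreover $|\nabla F_x|\ll Q^{1-\ve}$ on $5B_x$, because the second derivatives of $F_x$ are $O(Q)$.

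Let $y\in Y_\vt\cap5B_x$. These bounds show that $F_x-F_y$ satisfies \eqref{Nt}. Since $y\notin N_\vt$, we have $F_y=F_x$, and so $|(F_x+P_x)(y)|<2\delta$. By \eqref{good},
$$
|Y_\vt\cap5B_x|_m\ll Q^{-\eta\nu}|B_x|_m .
$$
Finally, choose disjoint balls $B_x$ such that the balls $5B_x$ cover $Y_\vt$, and sum over them. This proves \eqref{Yt}, and with it Theorem~\ref{T1}.\qed

\section{The critical exponent}

In this section we prove Theorems~\ref{T3} and \ref{T2}. Here $l=1$ is allowed, and we put $\kappa^*:=\kappa(m,n,l)$.

\subsection{Establishing that $\kappa(\cM)\le\kappa^*$}\label{upper}

For a cube $B$, give $\cL$ the Euclidean norm $|F|_B:=\big(|B|_m^{-1}\int_BF^2\big)^{1/2}$, and use the same norm for polynomials. For a subgroup $\Gamma\subset\Lambda$, let $|\Gamma|_B$ be its covolume in its span, with $|\{0\}|_B:=1$. Given an integer $b\ge2$, the \emph{children} $B'$ of $B$ are the $b^m$ equal cubes into which it divides. We write $\mathbb E$ for the average over them.

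\begin{lemma}\label{Lavg}
There are $\tau,C_1>0$, depending only on $m,n,l$, with the following property. Let $b\ge2$, and let $V$ be a cube around a non-degenerate point that is small enough in terms of $b$. Then for every cube $B\subset V$ and every $\Gamma$ of rank $k\ge1$,
$$
|\Gamma|_{B'}\asymp_b|\Gamma|_B\qquad\text{and}\qquad\mathbb E\,|\Gamma|_{B'}^{-\tau}\le C_1b^{\tau k\kappa^*}|\Gamma|_B^{-\tau}.
$$
\end{lemma}

\begin{proof}
Polynomials of degree at most $l$ satisfy $|P|_{B'}\asymp_b|P|_B\asymp\|P\|_B$. So by \eqref{taylor}, for $V$ small enough, the norms of $F$ and $T_BF$ agree within a factor $2$ on $B$ and on each child. This proves the first claim. It also lets us replace $\Gamma$ by $T_B\Gamma$ in the second.

Rescale $B$ to the unit cube, and let $P_1,\dots,P_k$ be an orthonormal basis of the span of $T_B\Gamma$. We must bound $\mathbb E\,|P_1\wedge\dots\wedge P_k|_{B'}^{-\tau}$. Since $f_i=x_i$ for $i\le m$, the $P_j$ span a space of dimension at most $n-m$ modulo affine functions. The orthonormal $k$-tuples of polynomials of degree at most $l$ with this property form a compact set.

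We claim that for each such tuple there is an admissible $S$ with $k$ elements for which the generalised Wronskian $w_S:=\det(\partial_\beta P_j)_{\beta\in S,\,j\le k}$ is not identically zero. The argument is classical. Order the multiindices by degree and then lexicographically. The rows $\partial_\beta(P_1,\dots,P_k)$ span $\R(x)^k$, since their values at the origin span $\R^k$. Let $S$ index the rows that are not $\R(x)$-linear combinations of earlier rows. Then $S$ has $k$ elements and $w_S\not\equiv0$. Differentiating a linear relation shows that the complement of $S$ is closed under increasing coordinates. The rows of degree greater than $l$ vanish, and those of degree at least $2$ have rank at most $n-m$. Thus $S$ is admissible.

By compactness we can always choose $S$ with $\|w_S\|_B\gg1$. Polynomials of bounded degree are good with uniform constants \cite[Lemma 3.2]{BKM}, so $\int_B|w_S|^{-\tau}\ll1$ for a small $\tau>0$. For $y\in B'$, the functionals $P\mapsto b^{-|\beta|_*}\partial_\beta P(y)$ have norm $O(1)$ with respect to $|\cdot|_{B'}$, uniformly in $b$. The degrees in $S$ sum to at most $k\kappa^*$. Hence
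$$
|P_1\wedge\dots\wedge P_k|_{B'}\gg b^{-k\kappa^*}|w_S(y)|\qquad(y\in B').
$$
Raising this to the power $-\tau$ and integrating over $y\in B$ completes the proof.
\end{proof}

Fix $\gamma>\kappa^*$. Choose $b$ with $(n+1)C_1b^{-\tau(\gamma-\kappa^*)}\le\frac12$, and then $V$ as in the lemma. For a cube $B\subset V$ of radius $r$ and a primitive subgroup $\Gamma$ of rank $k\ge0$, put
$$
h_B(\Gamma):=A^{k^2}r^{k\gamma}/|\Gamma|_B,\qquad h(B):=\max_\Gamma h_B(\Gamma).
$$
Passing to a child changes $h_B(\Gamma)$ by a factor in $[K^{-1},K]$, where $K\ge1$ does not depend on $A$. We fix $A>K^2$.

Let $\Gamma\ne\Gamma'$ be primitive of the same rank $k$. Their intersection and their sum have ranks $k-j$ and $k+j$ with $j\ge1$. The standard inequality $|\Gamma\cap\Gamma'|_B\,|\Gamma+\Gamma'|_B\le|\Gamma|_B\,|\Gamma'|_B$ remains true when $\Gamma+\Gamma'$ is replaced by its primitive hull. It gives
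$$
h_B(\Gamma)\,h_B(\Gamma')\le A^{-2}h(B)^2 .
$$
So at most one $\Gamma$ of each rank has $h_B(\Gamma)\ge K^{-2}h(B)$. Only these subgroups can realise $h(B')$, because $h(B')\ge K^{-1}h(B)$. Applying Lemma~\ref{Lavg} to those of positive rank, we obtain
$$
\mathbb E\,h(B')^\tau\le1+\tfrac12h(B)^\tau .
$$

Let $B_j(x)$ be the cube containing $x$ in the $j$th subdivision of $V$. The last inequality shows that $\int_Vh(B_j(x))^\tau dx$ is bounded in $j$. Hence $\sum_jj^{-2}h(B_j(x))^\tau<\infty$ for almost every $x$. For such $x$, the subgroups of rank one give
$$
\|F\|_{B_j(x)}\ge|F|_{B_j(x)}\gg_xj^{-2/\tau}b^{-j\gamma}\qquad(F\in\Lambda\nz).
$$
Every small ball $B(x,r)$ contains a cube $B_j(x)$ with $b^{-j}\asymp r$. Thus $\kappa(x)\le\gamma$, and it follows that $\kappa(\cM)\le\kappa^*$.

\subsection{Completing the proof of Theorem~\ref{T3}}

\emph{Part} (a). By \eqref{lower} and \S\ref{upper}, only the bounds on $\kappa^*$ remain. Let $S$ be admissible, with $s_j$ elements of degree $j$. Give weight $\beta_i$ to each pair $(\beta,i)$ with $\beta\in S$ of degree $j+1$ and $\beta_i>0$. Lowering $\beta_i$ by one shows that $(j+1)s_{j+1}\le(j+m)s_j$. Multiply by $l-j$ and sum over $0\le j\le l$. The result is $\sum js_j\le m\sum(l-j)s_j$, so the mean degree is at most $lm/(m+1)$.

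Now let $m<n$, and suppose that $c\le n-m$ elements of $S$ have degree at least $2$. If $c=0$, the mean degree is less than $1\le(n-m+1)/2$. Suppose $c\ge1$. The degrees in $S$ have no gaps, so in increasing order these $c$ degrees are at most $2,\dots,c+1$. Together with the element of degree $0$ and one element of degree $1$, they have mean at most $(c+1)/2$. All other elements have degree $1\le(c+1)/2$. This proves (a).

\medskip
\noindent\emph{Part} (b). If $m=1$, the $n+1$ orders of $\cL$ are distinct, so $\mu(\cL,x)\ge n/2$. If $m=n-1$, the orders are $0$, then $1$ repeated $n-1$ times, and one more that is at least $2$. So $\mu(\cL,x)\ge1$. If $m=n$, then $\mu(\cL,x)=n/(n+1)$ and we can take $l=1$. In each case the lower bound meets the upper bound in (a).

\medskip
\noindent\emph{Part} (c). We use \cite[Theorem 5.2]{KM} in the following form.

\begin{km}
Let $B\subset\R^m$ be a ball, let $h:3^NB\to\mathrm{GL}_N(\R)$ be continuous, and let $0<\rho\le1/N$. Suppose that for all linearly independent $\va_1,\dots,\va_k\in\Z^N$, the function $|h(x)\va_1\wedge\dots\wedge h(x)\va_k|$ is $(C,\nu)$-good on $3^NB$ and has supremum at least $\rho$ on $B$. Then the set of $x\in B$ for which $h(x)\Z^N$ has a non-zero vector of norm less than $u$ has measure $\ll_{m,N}C(u/\rho)^\nu|B|_m$.
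\end{km}

Let $\vf$ be a polynomial map over $\mathbb Q$ of degree $d$. For a subspace $W$ of $\cL\otimes\C$, let $e(W)$ be the minimum of $\sum_{j\ge1}\dim W_j(x)$ over $x\in\C^m$. This is the sum of the orders of $W$ at all points of a non-empty Zariski open set. Evaluating at a point that is generic for all four subspaces gives
$$
e(W+W')+e(W\cap W')\ge e(W)+e(W').
$$
Let $\mu^*$ be the maximum of $e(W)/\dim W$. By this inequality, the subspaces with $e(W)=\mu^*\dim W$ are closed under sums, so there is a largest one. Field automorphisms of $\C$, acting on coefficients, preserve $e$. They therefore preserve this largest subspace, which is consequently defined over $\mathbb Q$. Thus $\mu(x)\ge\mu^*$ almost everywhere.

It remains to show that $\kappa(x)\le\mu^*$ almost everywhere. For $0<r<1$ consider the injective linear map
$$
J_r(x):F\mapsto\big(r^{|\beta|_*-\mu^*}\partial_\beta F(x)\big)_{|\beta|_*\le d}.
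$$
Let $F_1,\dots,F_k$ be a basis of a real subspace $W$. At a generic point, a basis adapted to the flag $W_j(x)$ has a block triangular matrix of derivatives, with diagonal blocks of full column rank. So some minor $\det(\partial_{\beta_i}F_j)$ with $\sum_i|\beta_i|_*=e(W)\le k\mu^*$ is not identically zero. By compactness of the Grassmannian,
$$
\sup_{x\in U}|J_r(x)F_1\wedge\dots\wedge J_r(x)F_k|\gg1
$$
for all linearly independent integer forms, uniformly in $r$. These functions are norms of polynomial maps of bounded degree, so they are good with uniform constants.

Apply Theorem KM to $h=(J_r^{\sf T}J_r)^{1/2}$, which gives the same Euclidean norms as $J_r$. Take $u=r^\eta$ with $\eta>0$ and sum over dyadic $r$. For almost every $x$ and all small dyadic $r$ we get
$$
\|F\|_{B(x,r)}\gg r^{\mu^*}|J_r(x)F|\gg r^{\mu^*+\eta}\qquad(F\in\Lambda\nz).
$$
Hence $\kappa(x)=\mu(x)=\mu^*$ almost everywhere.

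Finally, suppose that $l$-non-degenerate manifolds of dimension $m$ exist in $\R^n$, so that $n+1\le\binom{m+l}m$. Take an admissible $S$ of mean degree $\kappa^*$. Enlarge it to a set of $n+1$ multiindices of degree at most $l$ that includes all those of degree at most $1$. The corresponding non-constant monomials parameterise an $l$-non-degenerate manifold. The rational subspace spanned by the $x^\beta$ with $\beta\in S$ is invariant under translations. Its orders at every point are therefore the degrees in $S$, and $\mu(x)\ge\kappa^*$.\qed

\subsection{Proof of Theorem~\ref{T2}}

By \eqref{lower} and Theorem~\ref{T3}(a), $E_\alpha$ is null if $\alpha\ge l$, so assume $\alpha<l$. We remove from $E_\alpha$ the null set on which some non-zero integer form vanishes. The plan is to build functions of tiny $C^\alpha$ norm that agree locally with non-zero integer forms on most of $E_\alpha$, and then to add them up.

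\begin{lemma}\label{Lerg}
For every $x\in E_\alpha$ there is a rational subspace $W$, possibly $\{0\}$, such that for almost every $G\in W$,
\begin{equation}\label{star}
\liminf_{r\to0}\ r^{-\alpha}\inf_{F\in\Lambda\nz}\|F-G\|_{B(x,r)}=0 .
\end{equation}
\end{lemma}

\begin{proof}
If \eqref{star} holds for $G=0$, take $W=\{0\}$. Otherwise there is $c>0$ such that
\begin{equation}\label{bad}
\|F\|_{B(x,r)}\ge cr^\alpha\quad\text{for all $F\in\Lambda\nz$ and all small $r$.}
\end{equation}
Then $\kappa(x)\le\alpha$, and so $\mu(x)=\alpha$. Let $W$ be a rational subspace of least dimension with $\mu(W,x)=\alpha$, and put $W^+:=W_{\lfloor\alpha\rfloor+1}(x)$. One order of $W$ is $0$, since non-zero integer forms do not vanish at $x$. So some order exceeds $\alpha$, and $W^+\ne\{0\}$.

Suppose that $W^+\subset W'\subsetneq W$ with $W'$ rational. The orders of $W'$ are obtained from those of $W$ by deleting some that are at most $\alpha$. Then $\mu(W',x)\ge\alpha$, contrary to the choice of $W$. So there is no such $W'$, and by Kronecker's theorem $W^+$ is dense in the torus $W/(W\cap\Lambda)$.

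Consider on this torus the measurable function
$$
\mathcal D(G):=\liminf_{r\to0}\ r^{-\alpha}\inf_{F\in W\cap\Lambda}\|F-G\|_{B(x,r)} .
$$
Every $F\in W^+$ has $\|F\|_{B(x,r)}=o(r^\alpha)$. Thus $\mathcal D$ is invariant under a dense group of translations, and so it is constant almost everywhere.

Fix $t<c/2$. By \eqref{bad}, the body in \eqref{vol} injects into the torus for small $r$, and its volume is bounded below independently of $r$. Hence the points lying in these images for infinitely many dyadic $r$ form a set of positive measure, on which $\mathcal D\le t$. As $t$ is arbitrary, $\mathcal D=0$ almost everywhere. Finally, almost every $G\in W$ has $G(x)\ne0$, and for such $G$ the form $F=0$ can be omitted from the infimum.
\end{proof}

\begin{lemma}\label{Lstep}
For every $\ve>0$ there are a function $g$ on $\R^m$ of $C^\alpha$ norm less than $\ve$, and finitely many disjoint balls, such that $g$ coincides with a non-zero integer form on each ball and the balls cover $E_\alpha$ up to a set of measure less than $\ve$.
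\end{lemma}

\begin{proof}
It suffices to obtain $O(\ve)$ in place of $\ve$. There are countably many rational subspaces. So we can find finitely many disjoint compact sets $K_i\subset E_\alpha$, covering $E_\alpha$ up to measure $\ve$, such that a single subspace $W^{(i)}$ serves in Lemma~\ref{Lerg} for all $x\in K_i$. Take $\chi_i\in C_c^\infty(U)$ with disjoint supports, equal to $1$ on open sets $O_i\supset K_i$. By Fubini's theorem, almost every $G_i\in W^{(i)}$ satisfies \eqref{star} at almost every $x\in K_i$. Choose such $G_i$ so small that $g_0:=\sum\chi_iG_i$ has $C^\alpha$ norm less than $\ve$.

Let $\eta>0$. By Vitali's covering theorem, $\bigcup K_i$ is covered up to measure $\ve$ by finitely many disjoint small closed balls $B=B(x,r)\subset O_i$ with $x\in K_i$, each carrying a form $F_B\in\Lambda\nz$ such that $\|F_B-G_i\|_B\le\eta r^\alpha$. Fix a smooth function that is compactly supported in the open unit ball and equals $1$ on $B(0,1-\ve)$. Let $\varphi_B$ be its copy rescaled to $B$, and put
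$$
g:=g_0+\sum_B\varphi_B\,(F_B-G_i),
$$
where $i$ is the index with $B\subset O_i$. Then $g=F_B$ on $(1-\ve)B$.

The estimates \eqref{basic} hold uniformly for small balls centred in $\bigcup K_i$. So the derivatives of order $j\le l$ of the term indexed by $B$ are $O(\eta r^{\alpha-j})$, with a constant independent of $\eta$ and $B$. Using this for $j\le\lfloor\alpha\rfloor+1$, we see that each term has $C^\alpha$ norm $O(\eta)$. The supports are disjoint, so the same is true of their sum. Now take $\eta$ small enough.
\end{proof}

Apply Lemma~\ref{Lstep} with $\ve_1,\ve_2,\dots$ in turn to get $g_1,g_2,\dots$, and put $\theta:=-\sum_jg_j$. Only finitely many forms are sums $F_1+\dots+F_j$ in which each $F_i$ is one of the forms used at step $i$. So we can choose the $\ve_j$ inductively such that $\sum_j\ve_j<\ve$, and such that $\sum_{i>j}\ve_i<\Psi(\va)$ whenever $a_0+\va\cdot\vf$ is one of these sums with $\va\ne0$. Then $\theta\in C^\alpha$.

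Outside a set of measure less than $\ve$, a point $x\in E_\alpha$ lies in one of the balls of every step. Let $F_j$ be the corresponding forms and write $F_1+\dots+F_j=a_{0,j}+\va_j\cdot\vf$. Then
$$
|a_{0,j}+\va_j\cdot\vf(x)+\theta(x)|\le\sum_{i>j}\ve_i<\Psi(\va_j)\qquad\text{whenever }\va_j\ne0 .
$$
The sequence $a_{0,j}+\va_j\cdot\vf(x)$ converges, and its consecutive terms differ because $F_j(x)\ne0$. So it takes infinitely many values in a bounded interval. Hence there are infinitely many distinct $\va_j$, and $\vf(x)\in\cW_n^\theta(\Psi)$.\qed

\section{The divergence theory}

In this section we prove Theorem~\ref{T4}. Again we may assume $l\ge2$. Put $\sigma:=s+1-m\in(0,1]$, and let $p$ be an index with $v_p=v_*$. Define
$$
\Phi(Q,\delta):=\big\{x\in U:\ \|\va\cdot\vf(x)\|<\delta Q^{-n}\text{ for some }\va\in\Z^n\nz\text{ with }|\va|_\vv\le Q\big\}.
$$
The following is \cite[Lemma 4]{BBV}. We include the short proof.

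\begin{lemma}\label{Lnice}
Let $V$ be a small ball around a non-degenerate point. There is a constant $C$ such that $\limsup_{Q\to\infty}|\Phi(Q,\delta)\cap B|_m\le C\delta|B|_m$ for all balls $B\subset V$ and all $\delta>0$.
\end{lemma}

\begin{proof}
Run the argument of \S\ref{caseA} on $B$ with $\theta=0$, so that there is no H\"older term. Each sufficiently large $\va$ contributes $O(\delta Q^{-n}|B|_m)$ in Case A, and there are $O(Q^n)$ vectors $\va$. In all remaining cases the gradient is $O(Q^{v_*(1-\ve)})$. By Theorem BKM these contribute $o(1)$ in total.
\end{proof}

\subsection{Proof of Theorem~\ref{T4}(a)}

We may assume $\alpha<1$. The gradient of a $C^1$ function vanishes almost everywhere on its zero set. So at almost every zero of $\nabla f_p$, all derivatives of $f_p$ of orders $1,\dots,l$ vanish. By non-degeneracy, $\nabla f_p\ne0$ almost everywhere. It therefore suffices to work on a ball $V$ as in Lemma~\ref{Lnice} on which $|\partial_if_p|\gg1$ for some $i$. By a \emph{line} we mean a line parallel to the $i$th basis vector $e$.

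Fix $\delta\in(0,1)$ so small that $\Phi(Q,\delta)$ occupies at most half of any given ball in $V$ once $Q$ is large. Put $Q:=2^t$ and $\rho_t:=Q^{-n-v_*}$.

\subsubsection{Constructing zeros of $F+\theta$}

Let $x\in V\setminus\Phi(Q,\delta)$. The convex body
$$
\mathcal K:=\{F\in\cL:\ |F(x)|\le Q^{-n},\ |a_j|\le Q^{v_j}\ (1\le j\le n)\}
$$
has volume $2^{n+1}$ and first minimum at least $\delta$. By Minkowski's second theorem its last minimum is at most $\delta^{-n}$. So every translate of $C_2\mathcal K$ contains an integer form, where $C_2:=(n+1)\delta^{-n}$.

Translate by $AQ^{v_*}(f_p-f_p(x))-\theta(x)$, where $A$ is a large constant. We obtain $F\in\Lambda$ with $|(F+\theta)(x)|\le C_2Q^{-n}$, with $|\partial_iF|\ge Q^{v_*}$ on $V$, and with
\begin{equation}\label{height}
|\va|\ge Q^{v_*},\qquad|\va|_\vv\le C_3Q
\end{equation}
for a constant $C_3$. Suppose that the points $x\pm2C_2\rho_te$ lie in $V$. On moving from $x$ to these two points, $F$ changes by at least $2C_2Q^{-n}$, in opposite directions. Meanwhile $\theta$ changes by $O(\rho_t^\alpha)=o(Q^{-n})$, since $\alpha>\alpha_*\ge n/(n+v_*)$. So $F+\theta$ has a zero between the two points.

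Let $Z_t$ be the set of all zeros in $V$ of the functions $F+\theta$ with $F\in\Lambda$ satisfying \eqref{height}. It is closed in $V$. Cut every line into closed intervals at the points where $x_i\in\rho_t\Z$. In each interval that lies in $V$ and meets $Z_t$, select the first point of $Z_t$. This is a measurable selection; call the resulting set $Z_t'$.

\subsubsection{The measure argument}

Let $\psi_t:=\psi(C_32^t)$. The terms of the series in \eqref{div} with $C_32^t<|\va|_\vv\le C_32^{t+1}$ contribute $O((\psi_tQ^{-v_*})^\sigma/\rho_t)$. So for any small constant $c>0$, the numbers
$$
\ve_t:=\min\big\{1,\ (c\,\psi_tQ^{-v_*})^\sigma/\rho_t\big\}
$$
have a divergent sum. We keep only those $t$ with $\ve_t\ge t^{-2}$, which does not affect the divergence. Let
$$
A_t:=\{z+ue:\ z\in Z_t',\ |u|<\ve_t\rho_t\}.
$$

Fix a ball $B\subset V$. For large $t$, at least half of $\frac12B$ lies within $O(\rho_t)$ of a point of $Z_t'$ on the same line. On the other hand, an interval of length $\rho_t$ on a line contains $O(1)$ points of $Z_t'$. Counting on each line and integrating, we get for large $t<t'$ that
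$$
|A_t\cap B|_m\asymp\ve_t|B|_m,\qquad|A_t\cap A_{t'}\cap B|_m\ll\big(\ve_t\ve_{t'}+\ve_{t'}\rho_{t'}/\rho_t\big)|B|_m ,
$$
with constants independent of $B$. Since $\rho_t$ decreases geometrically, the divergence Borel--Cantelli lemma gives $|B\cap\limsup A_t|_m\gg|B|_m$. By the Lebesgue density theorem, $\limsup A_t$ has full measure in $V$. It therefore has full length on almost every line through $V$.

Put $r_t:=(\ve_t\rho_t)^{1/\sigma}$. Let $X$ be the set of $y\in V$ that, for infinitely many $t$, lie within $r_t$ of a point of $Z_t'$ on the same line. If $\sigma=1$, we have just shown that $X$ has full measure.

Let $\sigma<1$. The Mass Transference Principle \cite{BVm} says that if $r_j\to0$ and $\limsup B(z_j,r_j^\sigma)$ has full measure in an interval, then $\limsup B(z_j,r_j)$ has infinite $\cH^\sigma$ measure there. So $X$ has infinite $\cH^\sigma$ measure on almost every line through $V$. The upper integral of these measures over all lines is $O(\cH^s(X))$ by \cite[Theorem 7.7]{Mat}. Hence $\cH^s(X)=\infty$.

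It remains to check that $\vf(X)\subset\cW_n^\theta(\Psi)$. The inequality $\alpha>\alpha_*$ means that $(1-\alpha)(n+v_*)/\sigma<v_*$. So for large $t$,
$$
r_t^{\alpha-1}\le(t^2Q^{n+v_*})^{(1-\alpha)/\sigma}\le Q^{v_*}.
$$
Suppose that $y$ is within $r_t$ of a zero of $F+\theta$, where $F$ satisfies \eqref{height}. Then
$$
|(F+\theta)(y)|\ll Q^{v_*}r_t+r_t^\alpha\ll Q^{v_*}r_t\le c\,\psi_t .
$$
For $c$ small enough this gives $|(F+\theta)(y)|<\psi_t\le\Psi(\va)$. As $|\va|\ge Q^{v_*}\to\infty$, part (a) follows.\qed

\subsection{Proof of Theorem~\ref{T4}(b)}

Let $\alpha:=\alpha_*\in(0,1)$ and $\xi:=v_*/(\alpha(n+v_*))$. We shall make $\va\cdot\vf+\theta$ jump across a neighbourhood of $\Z$ as quickly as the class $C^\alpha$ allows.

By Lemma~\ref{Lnice}, $\omega(\delta):=\limsup_{Q\to\infty}|\Phi(Q,\delta)|_m$ tends to $0$ with $\delta$. Let $C_4$ be a large constant depending only on $\vf$ and $\vv$. Choose $\ve_t\in(0,1)$ with
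\begin{equation}\label{epst}
\sum_t\ve_t=\infty,\qquad\sum_t\ve_t\big(\ve_t^{\xi\sigma}+\omega(C_4\ve_t)\big)<\infty .
\end{equation}
For example, take a rapidly increasing sequence of integers $N_j$ and repeat the value $1/N_j$ exactly $N_j$ times.

We construct Lipschitz functions $\theta_t$ on $\R^m$ and numbers $Q_t,\psi_t$, starting from $\theta_0=0$, $Q_0=0$ and $\psi_0=1$. At step $t$ write $\ve:=\ve_t$ and $\tau:=\psi_{t-1}/8$, and take $Q=Q_t$ very large in terms of all earlier choices. Define
$$
\lambda:=(\ve Q^{-n-v_*})^{1/\sigma},\qquad\psi_t:=Q^{v_*}\lambda,\qquad w_t:=\psi_t^{1/\alpha}.
$$
A direct calculation gives
\begin{equation}\label{ident}
w_t=\ve^\xi\lambda,\qquad\psi_tQ^n\lambda^{s-m}=\ve,\qquad\psi_tQ^n\le\ve .
\end{equation}

\subsubsection{The inductive step}

Here $\va$ and $\va'$ range over the integer vectors with $|\cdot|_\vv\le Q$. Consider the cubes $I$ of a grid of side $\lambda$ that meet $U$. Pick $x_I\in I\cap U$ and put $u_I(\va):=\va\cdot\vf(x_I)+\theta_{t-1}(x_I)$. For large $Q$, each function $\va\cdot\vf+\theta_{t-1}$ varies by at most $(A-2)\psi_t$ on $I\cap U$, where $A>2$ depends only on $\vf$. We may also assume $3A\psi_t\le\tau$.

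For $c\in[0,\tau]$, call $I$ \emph{$c$-bad} if $\|u_I(\va)+c\|<A\psi_t$ for some $\va$. Put
$$
h_t(x):=3A\psi_t\min\{1,\operatorname{dist}(x,\partial I)/w_t\}\quad\text{on each $c$-bad cube $I$},
$$
and $h_t:=0$ elsewhere. Let $\theta_t:=\theta_{t-1}+c+h_t$. We shall choose $c$ so that the set
$$
X_t:=\{x\in U:\ \|\va\cdot\vf(x)+\theta_t(x)\|<2\psi_t\text{ for some }\va\}
$$
has small $s$-dimensional Hausdorff content $\cH^s_\infty$.

The set $X_t$ is contained in the union of the $c$-bad cubes. Suppose that it has a point in such a cube $I$ at distance at least $w_t$ from $\partial I$. Then there are $\va$ and $\va'$ with
$$
\|u_I(\va)+c\|<A\psi_t\qquad\text{and}\qquad\|u_I(\va')+c+3A\psi_t\|<A\psi_t .
$$
Hence $\va\ne\va'$, and $\|(\va-\va')\cdot\vf\|\ll\psi_t$ on $I\cap U$. By \eqref{ident}, $I\cap U\subset\Phi(C_5Q,C_4\ve)$, where $C_5$ depends only on $\vv$. Call a cube with this last property \emph{crowded}. This notion does not depend on $c$. The number of crowded cubes is at most $(\omega(C_4\ve)+o(1))\lambda^{-m}$ as $Q\to\infty$.

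So $X_t$ is covered by the crowded $c$-bad cubes and by the boundary layers of width $w_t$ of all the $c$-bad cubes. A cube has content $O(\lambda^s)$. A layer has content $\ll(\lambda/w_t)^{m-1}w_t^s=\ve^{\xi\sigma}\lambda^s$.

Now choose $c$ uniformly at random in $[0,\tau]$, and put $N:=Q^{v_1}$. Set aside the cubes for which the first coordinate $z$ of $x_I$ is within $1/N$ of a rational with denominator at most $1/\tau$. They lie in $O_\tau(1)$ slabs of width $O(1/N+\lambda)$. Since $s>m-1$, these slabs have total content $o(1)$.

For any other cube, Dirichlet's theorem gives a reduced fraction $b/q$ with $|z-b/q|<1/(qN)$ and $1/\tau<q\le N$. Among $q$ consecutive values of $a_1$, only $O(\tau q)$ put $a_1z$ in a given interval of length $4\tau$ modulo $1$. Since $f_1(x_I)=z$, only $O(\tau Q^n)$ vectors $\va$ have $\|u_I(\va)\|\le2\tau$. Each of these makes $I$ bad with probability $O(\psi_t/\tau)$, and the other vectors never do. Thus $I$ is $c$-bad with probability $O(\psi_tQ^n)$.

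Taking expectations and using \eqref{ident}, we find that for $Q$ large enough some $c=c_t$ gives
\begin{equation}\label{content}
\cH^s_\infty(X_t)\ll\ve_t\big(\ve_t^{\xi\sigma}+\omega(C_4\ve_t)\big)+2^{-t},
\end{equation}
with a constant independent of $t$. This completes step $t$.

\subsubsection{Verifying the conclusion}

Let $\theta:=\sum_t(c_t+h_t)$. We have $0\le c_t+h_t\le\psi_{t-1}/4$ and $\psi_t\le\psi_{t-1}/8$, so $|\theta-\theta_t|<\psi_t$. Also
$$
|h_t(x)-h_t(y)|\ll\min\{w_t^\alpha,\ w_t^{\alpha-1}|x-y|\}\qquad\text{and}\qquad w_t\le w_{t-1}/8 .
$$
Summing over $t$ gives $|\theta(x)-\theta(y)|\ll|x-y|^\alpha$. Thus $\theta\in C^\alpha$.

Put $\psi(q):=\psi_t$ for $Q_{t-1}<q\le Q_t$. There are $\gg Q_t^n$ vectors with $Q_{t-1}<|\va|_\vv\le Q_t$ and $|\va|\asymp Q_t^{v_*}$. They contribute $\gg Q_t^{n+v_*}(\psi_tQ_t^{-v_*})^\sigma=\ve_t$ to the series in \eqref{div}, which therefore diverges.

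Finally, if $\vf(x)\in\cW_n^\theta(\Psi)$, then $x\in X_t$ for infinitely many $t$. By \eqref{epst} and \eqref{content}, $\limsup X_t$ has zero content, and hence zero $\cH^s$ measure. Since $\vf$ is Lipschitz, $\cH^s(\cW_n^\theta(\Psi)\cap\cM)=0$.\qed

\end{document}
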